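\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ein}{E_{\mathrm{in}}}
\newcommand{\Eout}{E_{\mathrm{out}}}
\newcommand{\pin}{\pi_{\mathrm{in}}}
\newcommand{\pout}{\pi_{\mathrm{out}}}
\newcommand{\slim}{\mathop{\mathrm{s\text{-}lim}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Hawking effect for fermions\\
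outside a collapsing rotating charged star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of H\"afner's theorem on the Hawking effect for massive charged Dirac fields outside a star that collapses to a subextremal Kerr--Newman black hole. The part of the field that comes from the horizon is followed back to the initial time by one explicit approximate solution, which satisfies the boundary condition exactly. The initial vacuum is then evaluated by a rescaling and a resolvent identity. As in the original proof, scattering theory on the eternal black hole is taken as known. No characteristic Cauchy problem, pseudodifferential calculus or propagation of singularities is needed.

\medskip
\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de H\"afner sur l'effet Hawking pour les champs de Dirac. Elle repose sur une solution approch\'ee explicite et sur une identit\'e de r\'esolvante.

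\medskip
\noindent 83C57, 81T20, 35P25. Hawking effect, Dirac equation, Kerr--Newman metric, geometric optics.

\tableofcontents

\section{Introduction}

Hawking \cite{Haw} predicted the thermal radiation of black holes by following a wave packet backwards through a gravitational collapse. Fredenhagen and Haag \cite{FH} related the effect to the short distance behavior of the state at the horizon. The first theorems for a collapsing star are due to Bachelot \cite{Ba1,Ba2} and Melnyk \cite{Me}, and they assume spherical symmetry. H\"afner \cite{H} settled the rotating case for Dirac fields, using the scattering theory of H\"afner and Nicolas \cite{HN} and of Daud\'e \cite{Da}.

Later work treats interacting fermions in $1+1$ dimensions \cite{BG}, rates of convergence on Schwarzschild--de Sitter \cite{Dr}, charged spherical collapse \cite{Al}, and the Unruh state on the eternal Kerr black hole \cite{GHW}. A physical derivation of the Unruh state as the late time limit on Schwarzschild is given in \cite{GMS}. We know of no second proof of the theorem of \cite{H}, and the purpose of this paper is to give a short one.

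We state the theorem now; the definitions are in Sections \ref{sec:model}--\ref{sec:quantum}. Let $\cM_{col}$ be the space-time outside the star and $\cM_{BH}$ the exterior of the eternal black hole. The Dirac field has mass $m\ge0$ and charge $q\in\R$, and obeys the MIT condition with chiral angle $\nu\in\R$ on the star. Let $\omega_{col}$ be the state on $\cM_{col}$ that is the vacuum before the collapse. Let $\omega_{vac}$ and $\omega_{Haw}^{\eta,\beta}$ be the vacuum and the thermal state on $\cM_{BH}$, and let $P^-$ be the past asymptotic velocity. Put $\Phi^T(t,\cdot)=\Phi(t-T,\cdot)$.

\begin{theorem}[Hawking effect, {\cite[Theorem 5.1]{H}}]\label{th:main}
For $\Phi_1,\Phi_2\in(C_0^\infty(\cM_{col}))^4$,
\begin{align*}
\lim_{T\to\infty}\omega_{col}\big(\Psi_{col}^*(\Phi_1^T)\Psi_{col}(\Phi_2^T)\big)
&=\omega_{Haw}^{\eta,\beta}\big(\Psi_{BH}^*(\one_{\R^+}(P^-)\Phi_1)\Psi_{BH}(\one_{\R^+}(P^-)\Phi_2)\big)\\
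&\quad+\omega_{vac}\big(\Psi_{BH}^*(\one_{\R^-}(P^-)\Phi_1)\Psi_{BH}(\one_{\R^-}(P^-)\Phi_2)\big),
\end{align*}
where $\kappa$ is the surface gravity of the outer horizon $r=r_+$ and
\begin{equation}\label{eq:eta}
\beta=\frac{2\pi}{\kappa},\qquad \eta=\frac{qQr_++aD_\varphi}{r_+^2+a^2}.
\end{equation}
\end{theorem}

The proof in \cite{H} needs refined velocity estimates, convergence of the wave operators in a Sobolev norm, and the solution of a characteristic Cauchy problem. It then uses a pseudodifferential diagonalization, propagation of singularities, and compactness arguments based on the Helffer--Sj\"ostrand formula. We replace all of this by Proposition \ref{prop:packet} and Lemma \ref{lem:cutoff}.

Our proof has two inputs. The first is the setting of \cite{H}: the model of the collapse, and the propagator and Hamiltonians in terms of which Theorem \ref{th:main} is stated. The second is Daud\'e's scattering theorem on the eternal black hole (Theorem \ref{th:daude}), which \cite{H} also quotes. Everything else is proved below.

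Several ideas are borrowed. The null coordinate, the spin frame adapted to it, and the leading profile of the reflected wave come from \cite{H}; in spherical symmetry the profile is in \cite{Ba2}. The closest precedent for our method is the work of Drouot \cite{Dr}, who treats the reflection of a Klein--Gordon field on a spherical star with a WKB parametrix. Our two term ansatz is the classical one of Lax \cite{La}. Lemma \ref{lem:cutoff} is a two space version of standard facts on strong resolvent convergence \cite[Section VIII.7]{RS}. Lemma \ref{lem:thermal} is the usual computation of the thermal factor; compare \cite{Ba2} and \cite[Section 11.2]{H}.

\subsection*{Notations}
We write $D_x=-i\partial_x$, $\dot z=\partial_tz$ and $\Pi=\one_{[0,\infty)}$. Points of $S^2$ are $\omega=(\theta,\varphi)$, the measure is $d\omega=\sin\theta\,d\theta\,d\varphi$, and $\dot S^2$ is the sphere without its poles. Spinor components change sign when $\varphi$ increases by $2\pi$, which has no effect on the arguments. Scalar products are linear in the first variable. Section numbers of \cite{H} refer to the arXiv version.

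\section{Strategy of the proof and organization of the article}

\subsection{The analytic problem}
Let $U(t,s)$ be the propagator outside the star and $H_0$ the Hamiltonian at time $0$. The problem is to compute the limit of $\|\Pi(H_0)U(0,T)f\|^2$ as $T\to\infty$. Backwards in time, $f$ splits into a part that moves to infinity and a part that moves to the horizon. The second part hits the star near $t=T/2$ and is compressed by the factor $\lambda=e^{\kappa T}$.

\subsection{Strategy of the proof}
\begin{enumerate}
\item Since $U$ is unitary, it is enough to treat a dense set of data. We choose the data through the \emph{reflected} wave. Its profile $F$ is taken smooth, compactly supported away from the axis, and of mean zero in the radial variable.
\item For such $F$ we write down an approximate solution on the whole interval from $0$ to $T-s$, with $s$ large and fixed. Duhamel's formula shows that the true solution at time $0$ is close to a dilate $\lambda^{1/2}(VF)(\lambda x,\omega)$. Here $V$ is an isometry that acts on the angles only, so we never have to compute it.
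\item On such dilates $H_0/\lambda$ acts asymptotically as the derivative $D_y$ in the variable $y=\lambda x$. As $\Pi(H_0)=\Pi(H_0/\lambda)$, a resolvent identity replaces $\Pi(H_0)$ by $\Pi(D_y)$. One Fourier integral then gives the thermal factor.
\item The other part of $f$ asymptotically does not meet the star, and the same resolvent identity applies to it.
\end{enumerate}

\subsection{Organization of the article}
Sections \ref{sec:model} and \ref{sec:classical} describe the collapse and the classical field. Section \ref{sec:quantum} defines the states and reduces Theorem \ref{th:main} to the analytic problem. Steps 1 and 2 are carried out in Section \ref{sec:comparison}, and steps 3 and 4 in Section \ref{sec:proof}.

\section{The model of the collapsing star}\label{sec:model}

This section fixes the coordinates and lists the assumptions of \cite[Section 3.2.2]{H}. Our $x,z,A$ are called $\hat r,\hat z,\hat A$ there.

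\subsection{The Kerr--Newman metric}
Let $M>0$, $a\ge0$ and $a^2+Q^2<M^2$. Put
\[
\Delta=r^2-2Mr+a^2+Q^2,\quad \rho^2=r^2+a^2\cos^2\theta,\quad
\sigma^2=(r^2+a^2)^2-a^2\Delta\sin^2\theta .
\]
Let $r_-<r_+$ be the roots of $\Delta$, and $\kappa=(r_+-r_-)/(2(r_+^2+a^2))$. The space-time $\cM_{BH}=\R_t\times(r_+,\infty)\times S^2$ carries the metric
\[
\frac{\rho^2\Delta}{\sigma^2}dt^2-\frac{\sigma^2\sin^2\theta}{\rho^2}
\Big(d\varphi-\frac{a(2Mr-Q^2)}{\sigma^2}dt\Big)^2-\frac{\rho^2}{\Delta}dr^2-\rho^2d\theta^2 .
\]
Let $r_*\in\R$ satisfy $dr_*/dr=(r^2+a^2)/\Delta$, and put $a_0=\sqrt\Delta/(r^2+a^2)$ and $h^2=(r^2+a^2)/\sigma$. Define
\begin{equation}\label{eq:x}
x=k(r_*)+a\sin\theta,\qquad k'=\sqrt{1-a^2a_0^2},\qquad \lim_{r_*\to-\infty}(k(r_*)-r_*)=0 .
\end{equation}
The function $k'$ has a positive lower bound, and $x-r_*$ is bounded. The definition of $\sigma$ gives $h^4(k'^2+a_0^2a^2\cos^2\theta)=1$. So there is an angle $\alpha\in(-\pi/2,\pi/2)$ with
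\[
\cos\alpha=h^2k',\qquad \sin\alpha=h^2a_0\,a\cos\theta .
\]

Let $\cE$ be the class of scalar or matrix functions that are smooth in $(\sqrt{r-r_+},\theta)\in[0,\infty)\times(0,\pi)$ and vanish at $r=r_+$. It contains $a_0$, $h-1$, $k'-1$ and $\alpha$. The variable $X=e^{\kappa x}$ is $\sqrt{r-r_+}$ times a positive function that is smooth up to $r=r_+$. Hence $\cE$ consists of the functions $Xc(X,\theta)$ with $c$ smooth on $[0,\infty)\times(0,\pi)$. In particular $\cE$ is stable under $\partial_x$ and $\partial_\theta$. Its elements are $O(e^{\kappa x})$ for $x$ bounded above and $\theta$ in a compact subset of $(0,\pi)$.

\begin{remark}
Reversing $\varphi$ changes the sign of $a$, so the convention $a\ge0$ excludes no black hole. It fixes the sign of the last term of $x$ in (\ref{eq:x}), and we use it once, in Lemma \ref{lem:transport}. The proof in \cite{H} has the same convention: it is stated in Appendix B there, and Section 10.3 identifies the signs of $a\cos\theta$ and $\cos\theta$. We do not consider the different model of collapse built on $k(r_*)-|a|\sin\theta$.
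\end{remark}

\subsection{Precise assumptions}
The surface of the star is $x=z(t,\theta)$. We put
\[
\Sigma_t=\{(x,\omega):x\ge z(t,\theta)\},\qquad \cM_{col}=\bigcup_t\,\{t\}\times\Sigma_t .
\]
For $t\le0$ we assume $z(t,\theta)=z(0,\theta)<0$. For $t>0$ we assume that $\dot z<0$, that $h^4k'^2-\dot z^2\ge k_0e^{-2\kappa t}$ on the surface for some $k_0>0$, and that
\begin{equation}\label{eq:z}
z=-t-A(\theta)e^{-2\kappa t}+\xi(t,\theta),\qquad
|\partial_t^i\partial_\theta^j\xi|\le Ce^{-4\kappa t}\quad(0\le i,j\le2).
\end{equation}
Here $A>0$ is smooth on $[0,\pi]$, and $\xi$ is smooth. Since $h^2k'\le1$, we have $-1<\dot z<0$ for $t>0$. Thus $t+z$ increases to $0$, and
\begin{equation}\label{eq:gap}
C^{-1}e^{-2\kappa t}\le-(t+z(t,\theta))\le Ce^{-2\kappa t},\qquad t\ge0 .
\end{equation}

\section{Classical Dirac fields}\label{sec:classical}

We put the Dirac operator in a normal form, quote the scattering theorem, and derive the elementary properties of the mixed problem that we need.

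\subsection{The Dirac equation on the eternal black hole}
Let
\[
\sigma^1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sigma^2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma^3=\begin{pmatrix}0&-i\\i&0\end{pmatrix},
\]
and, in $2\times2$ blocks,
\[
\Gamma^j=\begin{pmatrix}\sigma^j&0\\0&-\sigma^j\end{pmatrix}\ (j=1,2,3),\quad
\Gamma^4=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\gamma^5=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The matrices $\Gamma^1,\dots,\Gamma^4$ are anticommuting hermitian involutions. So are $\Gamma^1,\Gamma^2,\Gamma^3$ and $\Gamma_\nu:=\Gamma^4e^{-i\nu\gamma^5}$. Put $\Ein=\ker(\Gamma^1-1)$ and $\Eout=\ker(\Gamma^1+1)$, with orthogonal projections $\pin$ and $\pout$. The matrices $\Gamma^2,\Gamma^3,\Gamma_\nu$ exchange these two spaces.

In the tetrad of \cite{HN,Da} the Dirac equation is $\partial_t\psi=iH_*\psi$ on $L^2(\R\times S^2,dr_*d\omega;\C^4)$, where
\begin{align}
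H_*={}&h\Big(\Gamma^1D_{r_*}+a_0\Gamma^2\big(D_\theta+\tfrac{\cot\theta}{2i}\big)\Big)h
-\frac{\rho^2\sqrt\Delta}{\sigma^2\sin\theta}\Gamma^3D_\varphi\nonumber\\
&-\frac{a(2Mr-Q^2)}{\sigma^2}D_\varphi-\frac{qQr(r^2+a^2)}{\sigma^2}+\sqrt\Delta\,\mathbb V .\label{eq:Hstar}
\end{align}
The hermitian matrix $\mathbb V$ collects the mass, magnetic and spin connection terms, which are written out in \cite[Section 4.4.1]{H}. We only use that it is a smooth function of $(\sqrt{r-r_+},\theta)$ up to the horizon. The operator $H_*$ is selfadjoint on its maximal domain and commutes with $D_\varphi$.

Let $\cH=L^2(\R\times S^2,dx\,d\omega;\C^4)$. Define a unitary map $\cU$ onto $\cH$ and an operator $H$ by
\[
(\cU u)(x,\omega)=k'^{-1/2}e^{\alpha\Gamma^1\Gamma^2/2}u(r_*,\omega),\qquad H=\cU H_*\cU^* .
\]
Up to a constant unitary matrix, this is the frame of \cite[Section 4.4.2]{H}. The group $e^{it\eta}$ consists of phases times rotations in $\varphi$. It commutes with $\cU$ and $H$.

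\begin{lemma}\label{lem:normal}
We have $H+\eta=\Gamma^1D_x+L$, where
\[
L=h^2a_0(\sin\alpha\,\Gamma^1+\cos\alpha\,\Gamma^2)D_\theta+(c_1+c_2\Gamma^3)D_\varphi+L_0 ,
\]
with real functions $c_1,c_2\in\cE$ and a matrix $L_0\in\cE$. For each $x$, the operator $L=L(x)$ is symmetric on $C_0^\infty(\dot S^2;\C^4)$.
\end{lemma}

\begin{proof}
The change of variable turns $D_{r_*}$ into $k'D_x$ and $D_\theta$ into $D_\theta+a\cos\theta\,D_x$. The coefficient of $D_x$ becomes $\cos\alpha\,\Gamma^1+\sin\alpha\,\Gamma^2$. Conjugation by $e^{\alpha\Gamma^1\Gamma^2/2}$ maps this matrix to $\Gamma^1$, maps $\Gamma^2$ to $\sin\alpha\,\Gamma^1+\cos\alpha\,\Gamma^2$, and fixes $\Gamma^3$.

At $r=r_+$ we have $\sigma=2Mr-Q^2=r_+^2+a^2$, so the two scalar terms in the second line of (\ref{eq:Hstar}) add up to $-\eta$ there. Every remaining term of order zero contains a factor $\sqrt\Delta$ or a derivative of $h$, $k'$ or $\alpha$, and so belongs to $\cE$. Finally, $L=H+\eta-\Gamma^1D_x$ is symmetric and contains no derivative in $x$.
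\end{proof}

\subsection{Scattering results}
The next theorem is due to Daud\'e \cite{Da}, and to H\"afner and Nicolas \cite{HN} for massless fields on Kerr. It does not involve the star.

\begin{theorem}\label{th:daude}
$(i)$ There is a selfadjoint operator $P^-$, commuting with $H_*$, such that
\[
\chi(P^-)=\slim_{t\to-\infty}e^{-itH_*}\chi(r_*/t)e^{itH_*}
\]
for all continuous $\chi$ vanishing at infinity. Moreover $\ker P^-=\{0\}$.

$(ii)$ On $L^2(\R\times S^2;\Eout)$ the limit
\[
W_*=\slim_{t\to-\infty}e^{-itH_*}e^{it(\Gamma^1D_{r_*}-\eta)}
\]
exists. It maps this space unitarily onto the range of $\one_{\R^+}(P^-)$.
\end{theorem}

We write $P^-$ also for $\cU P^-\cU^*$. Let $\cH_{hor}$ and $\cH_\infty$ be the ranges of $\one_{\R^+}(P^-)$ and $\one_{\R^-}(P^-)$. Then $\cH=\cH_{hor}\oplus\cH_\infty$, and both summands reduce $H$ and $\eta$.

\begin{corollary}\label{cor:scatt}
$(i)$ If $f\in\cH_\infty$ and $R\in\R$, then $\one_{\{x<R\}}e^{-isH}f\to0$ as $s\to\infty$.

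$(ii)$ There is a unitary map $W:L^2(\R\times S^2;\Eout)\to\cH_{hor}$ such that
\begin{equation}\label{eq:W}
e^{-is(H+\eta)}Wg-g(\cdot+s)\to0\quad(s\to\infty),\qquad (H+\eta)W=-WD_x .
\end{equation}
\end{corollary}

\begin{proof}
$(i)$ By density we may take $f=\chi(P^-)f'$, with $\chi$ compactly supported in $(-\infty,0)$. Then $e^{-isH}f=\chi(-r_*/s)e^{-isH}f'+o(1)$, and this function is supported in $r_*\ge\epsilon s$ for some $\epsilon>0$.

$(ii)$ Theorem \ref{th:daude} gives $e^{-is(H_*+\eta)}W_*g_*=g_*(\cdot+s)+o(1)$. As $x\to-\infty$ we have $k'\to1$, $\alpha\to0$ and $r_*-x+a\sin\theta\to0$. Hence $\cU(g_*(\cdot+s))=g(\cdot+s)+o(1)$, where $g(x,\omega)=g_*(x-a\sin\theta,\omega)$. This is clear for $g_*\in C_0^\infty$ and follows for all $g_*$ by density. Put $Wg=\cU W_*g_*$. Replacing $s$ by $s+t$ in the first formula of (\ref{eq:W}) gives $e^{-it(H+\eta)}W=We^{itD_x}$, which is the second formula.
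\end{proof}

\subsection{The Dirac equation on $\cM_{col}$}
The symbol of $\partial_t-iH$ at the conormal $\dot z\,dt-dx+\partial_\theta z\,d\theta$ of the surface is the hermitian matrix
\[
N=\dot z+n_1\Gamma^1+n_2\Gamma^2,\qquad
n_1=1-h^2a_0\sin\alpha\,\partial_\theta z,\quad n_2=-h^2a_0\cos\alpha\,\partial_\theta z .
\]
Since $n_1^2+n_2^2\ge\cos^2\alpha>\dot z^2$, the number $\varpi=(n_1^2+n_2^2-\dot z^2)^{1/2}$ is positive. Clifford multiplication by the unit conormal is $-\varpi^{-1}\Gamma^4N$. The MIT condition of \cite[Section 4.5]{H} requires that it act on $\psi$ as $-ie^{-i\nu\gamma^5}$, that is,
\begin{equation}\label{eq:MIT}
N\psi=i\varpi\Gamma_\nu\psi\qquad\text{at }x=z(t,\theta).
\end{equation}
This condition is invariant under $e^{it\eta}$.

Let $\cH_t=L^2(\Sigma_t;\C^4)$, regarded as a subspace of $\cH$. Let $H_t$ be the operator $H$ on $\Sigma_t$ with the boundary condition (\ref{eq:MIT}). The statement of Theorem \ref{th:main} involves the selfadjoint operator $H_0$ and the strongly continuous unitary propagator $U(t,s):\cH_s\to\cH_t$. By definition, for data in the dense set $D(H_s)$ the propagator gives the strong solution of $\partial_t\psi=iH\psi$ with the condition (\ref{eq:MIT}). We apply $U(t,s)$ to $f\in\cH$ by first restricting $f$ to $\Sigma_s$. About the selfadjoint operator $H_0$ we use only that it agrees with $H$ on the elements of $D(H)$ supported away from the star.

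\begin{lemma}\label{lem:bc}
Let $\theta$ stay in a compact subset of $(0,\pi)$. For large $t$, condition (\ref{eq:MIT}) is equivalent to $\pout\psi=B\pin\psi$, where $B(t,\theta)$ maps $\Ein$ to $\Eout$ and
\[
B=-i\sqrt{\kappa A(\theta)}\,e^{-\kappa t}\,\Gamma_\nu+O(e^{-3\kappa t}).
\]
The first derivatives of the remainder in $(t,\theta)$ obey the same bound.
\end{lemma}

\begin{proof}
By (\ref{eq:z}), and because $a_0,\alpha\in\cE$, we have together with first derivatives
\[
\dot z=-1+2\kappa Ae^{-2\kappa t}+O(e^{-4\kappa t}),\quad
n_1=1+O(e^{-4\kappa t}),\quad n_2=O(e^{-3\kappa t}).
\]
Hence $n_1-\dot z=2+O(e^{-2\kappa t})$ and $\varpi=2\sqrt{\kappa A}\,e^{-\kappa t}+O(e^{-3\kappa t})$. The matrix $Z=n_2\Gamma^2-i\varpi\Gamma_\nu$ exchanges $\Ein$ and $\Eout$, and $Z^2=\dot z^2-n_1^2$. The two components of (\ref{eq:MIT}) are
\[
(n_1-\dot z)\pout\psi=Z\pin\psi,\qquad (n_1+\dot z)\pin\psi=-Z\pout\psi .
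\]
The first implies the second. Take $B=Z/(n_1-\dot z)$.
\end{proof}

\begin{lemma}\label{lem:energy}
$(i)$ Let $\psi$ be $C^1$ on $\cM_{col}\cap\{0\le t\le t_1\}$, with compact support away from the axis, and let $\psi$ satisfy (\ref{eq:MIT}). Then
\[
\|U(0,t_1)\psi(t_1)-\psi(0)\|\le\int_0^{t_1}\|(\partial_t-iH)\psi(t)\|\,dt .
\]
$(ii)$ For $f\in\cH$ and $0\le t\le T$,
\[
\|U(t,T)f-e^{i(t-T)H}f\|\le2\,\|\one_{\{x<-t\}}e^{i(t-T)H}f\| .
\]
$(iii)$ For $f\in\cH$ and $s\in\R$, we have $U(0,T+s)f-U(0,T)e^{-isH}f\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
$(i)$ Let $\phi(t)=U(t,0)\phi_0$ with $\phi_0\in D(H_0)$. Green's formula gives
\[
\frac d{dt}\langle\psi,\phi\rangle=\langle(\partial_t-iH)\psi,\phi\rangle
-\int_{S^2}\langle N\psi,\phi\rangle_{\C^4}\big|_{x=z}\,d\omega .
\]
As $N$ and $\Gamma_\nu$ are hermitian and both spinors satisfy (\ref{eq:MIT}), the integrand equals both $i\varpi\langle\Gamma_\nu\psi,\phi\rangle$ and its negative. So it vanishes. Integrate in $t$ and take the supremum over $\|\phi_0\|=1$.

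$(ii)$ Let $\chi$ be smooth, bounded and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi>0$ elsewhere. By (\ref{eq:gap}), $\chi(t+x)$ vanishes near the star. If $\phi$ is the difference of a strong solution on $\cM_{col}$ and one on $\cM_{BH}$, Lemma \ref{lem:normal} gives
\[
\frac d{dt}\langle\chi(t+x)\phi,\phi\rangle=\langle\chi'(t+x)(1-\Gamma^1)\phi,\phi\rangle\ge0 .
\]
The monotonicity extends to $L^2$ data by density. Therefore $U(t,T)f=e^{i(t-T)H}f$ on $\{x>-t\}$. Since $\|U(t,T)f\|\le\|e^{i(t-T)H}f\|$, the same inequality holds between the norms on $\{x<-t\}$. The claim follows.

$(iii)$ For $s\ge0$, part $(ii)$ bounds the norm of the difference by $2\|\one_{\{x<-T\}}e^{-isH}f\|$. For $s<0$, apply this with $T+s$, $-s$ and $e^{-isH}f$ in place of $T$, $s$ and $f$.
\end{proof}

\section{Dirac quantum fields}\label{sec:quantum}

Only the two point functions of the states enter Theorem \ref{th:main}. We recall them from \cite[Section 5.2]{H} and reduce the theorem to a statement about classical solutions.

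\subsection{The states}
Put $S_{col}\Phi=\int U(0,t)\Phi(t)\,dt$ and $S\Phi=\int e^{-itH}\Phi(t)\,dt$. With the Fermi factor $n_\beta(E)=e^{\beta E}(1+e^{\beta E})^{-1}$, the states are given by
\begin{align*}
\omega_{col}\big(\Psi_{col}^*(\Phi_1)\Psi_{col}(\Phi_2)\big)&=\langle\Pi(H_0)S_{col}\Phi_1,S_{col}\Phi_2\rangle,\\
\omega_{vac}\big(\Psi_{BH}^*(\Phi_1)\Psi_{BH}(\Phi_2)\big)&=\langle\Pi(H)S\Phi_1,S\Phi_2\rangle,\\
\omega_{Haw}^{\eta,\beta}\big(\Psi_{BH}^*(\Phi_1)\Psi_{BH}(\Phi_2)\big)&=\langle n_\beta(H+\eta)S\Phi_1,S\Phi_2\rangle .
\end{align*}
Thus $n_\beta(H+\eta)=\mu e^{\beta H}(1+\mu e^{\beta H})^{-1}$ with $\mu=e^{\beta\eta}$.

\subsection{The key theorem}
\begin{theorem}[Key theorem]\label{th:key}
Let $f=f_{hor}+f_\infty$ with $f_{hor}\in\cH_{hor}$ and $f_\infty\in\cH_\infty$. Then
\[
\lim_{T\to\infty}\|\Pi(H_0)U(0,T)f\|^2=\langle n_\beta(H+\eta)f_{hor},f_{hor}\rangle+\|\Pi(H)f_\infty\|^2 .
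\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main} from Theorem \ref{th:key}]
By Lemma \ref{lem:energy}$(iii)$ and dominated convergence,
\[
S_{col}\Phi^T=\int U(0,T+s)\Phi(s)\,ds=U(0,T)S\Phi+o(1).
\]
Apply Theorem \ref{th:key} to $f=S\Phi$. Since $P^-$ commutes with $H$, we have $f_{hor}=S\one_{\R^+}(P^-)\Phi$ and $f_\infty=S\one_{\R^-}(P^-)\Phi$. This proves the case $\Phi_1=\Phi_2$, and polarization gives the general case.
\end{proof}

\section{Comparison of the dynamics}\label{sec:comparison}

In this section we find the asymptotic form of $U(0,T)f$ for $f\in\cH_{hor}$. Put $\lambda=e^{\kappa T}$ and $\cK=L^2(\R_y\times S^2;\Ein)$. Let $\cK_-\subset\cK$ consist of the functions supported in $y\le0$. Define a contraction $J_T:\cK\to\cH_0$ and a unitary map $\cR:\cK_-\to L^2(\R\times S^2;\Eout)$ by
\begin{align*}
J_TF&=\one_{\Sigma_0}\,e^{iT\eta}\big[\lambda^{1/2}F(\lambda x,\omega)\big],\\
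(\cR F)(w,\omega)&=-i\sqrt{\kappa A(\theta)}\,e^{\kappa w/2}\,\Gamma_\nu F\big(-A(\theta)e^{\kappa w},\omega\big).
\end{align*}
Every element of $\cH_{hor}$ has the form $W\cR F$ with $F\in\cK_-$.

\begin{proposition}\label{prop:packet}
There is an isometry $V$ of $L^2(S^2;\Ein)$ such that, for all $F\in\cK_-$,
\[
U(0,T)W\cR F-J_TVF\to0,\qquad T\to\infty .
\]
Here $V$ acts on $F(y,\cdot)$ for each $y$.
\end{proposition}

\subsection{The transport equation}
\begin{lemma}\label{lem:transport}
Let $u_0\in C_0^\infty(\dot S^2;\Ein)$ be supported in the band $\{\delta\le\theta\le\pi-\delta\}$. The problem
\[
\partial_xu+i\pin L(x)u=0\quad(x\le0),\qquad u|_{x=-\infty}=u_0,
\]
has an $\Ein$-valued solution $u(x)=V(x)u_0$ supported in the same band. It is smooth in $(X,\omega)\in[0,1]\times\dot S^2$, where $X=e^{\kappa x}$, and in any parameter on which $u_0$ depends smoothly. Each $V(x)$ extends to a linear isometry of $L^2(S^2;\Ein)$.
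\end{lemma}

\begin{proof}
Since $\Gamma^2$ and $\Gamma^3$ map $\Ein$ to $\Eout$, the equation reads
\[
\kappa X\partial_Xu+h^4a_0^2\,a\cos\theta\,\partial_\theta u+c_1\partial_\varphi u+i\pin L_0u=0 .
\]
The coefficients of the last three terms belong to $\cE$. After division by $X$ we have a transport equation along a real vector field, with coefficients smooth on $[0,1]\times\dot S^2$. Because $a\ge0$, the characteristics do not move away from the equator as $X$ increases. Those that start in the band at $X=0$ therefore remain in it up to $X=1$. Solve the linear ordinary differential equation along them, and extend $u$ by zero. Finally, $\partial_x\|u\|^2=2\,\mathrm{Re}\langle-iLu,u\rangle=0$ by the symmetry of $L$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:packet}}
Take $V=V(0)$. All the operators involved are contractions, so it suffices to consider
\[
F=\partial_yG,\qquad G\in C_0^\infty\big((-\infty,0)\times\dot S^2;\Ein\big).
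\]
These $F$ are dense in $\cK_-$: an $L^2$ function orthogonal to all of them is independent of $y<0$, hence zero. Put $g=\cR F$, $f=Wg$ and
\[
\cP=\partial_t-i(H+\eta)=\partial_t-\Gamma^1\partial_x-iL .
\]
All the approximate solutions below are supported in a fixed band $\{\delta\le\theta\le\pi-\delta\}$. Constants may depend on $G$, but not on $t$, $s$ or $T$.

\medskip
\noindent\emph{Step 1: the reflected wave.} For $x\le0$ put
\[
u(x,y,\cdot)=V(x)F(y,\cdot),\qquad v(x,y,\cdot)=\tfrac i2\,\pout L(x)V(x)G(y,\cdot).
\]
Both functions are supported in $-C\le y\le-1/C$. By Lemma \ref{lem:transport}, $u-F$ and $v$ are $O(e^{\kappa x})$ with all their derivatives. For $t\ge0$ define
\[
\psi_1(t,x,\omega)=\big(\lambda^{1/2}u+\lambda^{-1/2}v\big)\big(x,\lambda(t+x),\omega\big),
\]
extended by zero to $t+x\ge0$. We have $\Gamma^1u=u$, $\Gamma^1v=-v$, $\partial_xu=-i\pin Lu$ and $2\partial_yv=i\pout Lu$. Therefore
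\begin{align*}
\cP\psi_1&=\lambda^{1/2}\big(-\partial_xu-iLu+2\partial_yv\big)+\lambda^{-1/2}\big(\partial_xv-iLv\big)\\
&=\lambda^{-1/2}\big(\partial_xv-iLv\big).
\end{align*}
At each time the support has width $O(\lambda^{-1})$ in $x$. Hence
\begin{equation}\label{eq:err1}
\|\cP\psi_1(t)\|\le C\lambda^{-1}\quad(t\ge0),\qquad
\|e^{iT\eta}\psi_1(0)-J_TVF\|\le C\lambda^{-1}.
\end{equation}
For the second bound we also used $u(x,y,\cdot)=VF(y,\cdot)+O(|x|)$.

\medskip
\noindent\emph{Step 2: the incident wave.} Put $w=T-2t$. By (\ref{eq:gap}), $-\lambda(t+z)$ is comparable to $e^{\kappa w}$. So $\psi_1$ vanishes on the surface of the star unless $w$ lies in the interior of a fixed compact interval $I$. We choose $I$ so that $g$ is also supported over its interior. For $w\in I$ and $T$ large, (\ref{eq:z}) and Lemma \ref{lem:bc} give
\begin{gather*}
\lambda(t+z)=-Ae^{\kappa w}+O(\lambda^{-1}),\qquad z-t+T=w+O(\lambda^{-1}),\\
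\lambda^{1/2}B=-i\sqrt{\kappa A}\,e^{\kappa w/2}\,\Gamma_\nu+O(\lambda^{-1}),\qquad e^{\kappa z}=O(\lambda^{-1/2}),
\end{gather*}
all in the $C^1$ norm with respect to $(w,\omega)$. In the same norm it follows that
\[
(B\pin-\pout)\psi_1\big|_{x=z}=g(w,\omega)+O(\lambda^{-1/2}).
\]
The map $t\mapsto z-t$ has derivative at most $-1$. We can therefore define an $\Eout$-valued function $g_T$ by
\[
g_T\big(z(t,\theta)-t+T,\omega\big)=(B\pin-\pout)\psi_1\big(t,z(t,\theta),\omega\big),\qquad w\in I,
\]
and $g_T=0$ elsewhere. By the estimates above, the $g_T$ are supported in a fixed compact set and converge to $g$ in $C^1$. Put
\[
\psi_2(t,x,\omega)=g_T(x-t+T,\omega),\qquad \psi=\psi_1+\psi_2 .
\]
On the surface we have $\pout\psi=B\pin\psi$ for $w\in I$, and $\psi=0$ at all other times $t\ge0$. So $\psi$ satisfies (\ref{eq:MIT}) exactly. Moreover $\cP\psi_2=-iL\psi_2$, and $x=t-T+O(1)$ on the support of $\psi_2$. Hence
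\begin{equation}\label{eq:err2}
\|\cP\psi_2(t)\|\le Ce^{\kappa(t-T)},\qquad 0\le t\le T .
\end{equation}

\medskip
\noindent\emph{Step 3: Duhamel's formula.} Fix $s>0$ and let $T$ be large. At time $0$, $\psi_2$ vanishes on $\Sigma_0$. At time $t=T-s$, (\ref{eq:gap}) gives $\lambda(t+x)\ge-Ce^{\kappa(2s-T)}$ on $\Sigma_t$, so $\psi_1$ vanishes there. Thus
\[
e^{iT\eta}\psi(0)=J_TVF+o(1),\qquad \psi(T-s)=g(\cdot+s)+o(1).
\]
The function $e^{i(T-t)\eta}\psi(t)$ satisfies (\ref{eq:MIT}), and $\partial_t-iH$ maps it to $e^{i(T-t)\eta}\cP\psi(t)$. Apply Lemma \ref{lem:energy}$(i)$ to it on $[0,T-s]$. By (\ref{eq:err1}) and (\ref{eq:err2}),
\[
\|U(0,T-s)e^{is\eta}g(\cdot+s)-J_TVF\|\le CT\lambda^{-1}+Ce^{-\kappa s}+o(1).
\]
Lemma \ref{lem:energy}$(iii)$ gives $U(0,T)f=U(0,T-s)e^{-isH}f+o(1)$. Consequently
\[
\limsup_{T\to\infty}\|U(0,T)f-J_TVF\|\le Ce^{-\kappa s}+\|e^{-is(H+\eta)}f-g(\cdot+s)\| .
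\]
By (\ref{eq:W}) the right side tends to $0$ as $s\to\infty$. \qed

\section{Proof of the main theorem}\label{sec:proof}

It remains to apply $\Pi(H_0)$ to the two parts of the solution. One lemma does this for both.

\subsection{The energy cut-off}
\begin{lemma}\label{lem:cutoff}
Let $K$ be a selfadjoint operator on a Hilbert space $\mathcal G$, with $\ker K=\{0\}$. Let $K_T$ be selfadjoint operators on $\cH_0$, and let $I_T:\mathcal G\to\cH_0$ be contractions. Suppose that for every $f$ in a core of $K$ we have $I_Tf\in D(K_T)$ for large $T$, and $K_TI_Tf-I_TKf\to0$. Then
\[
\Pi(K_T)I_Tf-I_T\Pi(K)f\to0\qquad\text{for all }f\in\mathcal G .
\]
\end{lemma}

\begin{proof}
The bounded Borel functions $\phi$ for which $\phi(K_T)I_T-I_T\phi(K)\to0$ strongly form an algebra, closed under uniform limits. For $f$ in the core,
\[
\big((K_T\pm i)^{-1}I_T-I_T(K\pm i)^{-1}\big)(K\pm i)f=(K_T\pm i)^{-1}(I_TK-K_TI_T)f\to0 .
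\]
The vectors $(K\pm i)f$ are dense, so the algebra contains $(\,\cdot\pm i)^{-1}$. By the Stone--Weierstrass theorem it contains every continuous function vanishing at infinity. If $\phi\in C_0^\infty(\R\setminus\{0\})$, it thus contains both $\phi$ and $\Pi\phi$, and
\[
\Pi(K_T)I_T\phi(K)f=(\Pi\phi)(K_T)I_Tf+o(1)=I_T\Pi(K)\phi(K)f+o(1).
\]
The vectors $\phi(K)f$ are dense because $\ker K=\{0\}$.
\end{proof}

\subsection{The term near the horizon}
\begin{lemma}\label{lem:thermal}
For $F\in\cK_-$ and $f=W\cR F$ we have $\|\Pi(D_y)F\|^2=\langle n_\beta(H+\eta)f,f\rangle$.
\end{lemma}

\begin{proof}
By density let $F\in C_0^\infty((-\infty,0)\times\dot S^2;\Ein)$, and put $g=\cR F$. The operator $\Pi(D_y)$ is convolution with $\frac12\delta+\frac i{2\pi}\,\mathrm{pv}\frac1y$. For fixed $\omega$, substitute $y=-Ae^{\kappa w}$ and $y'=-Ae^{\kappa w'}$ in its quadratic form. Principal values are invariant under smooth changes of variable, and
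\[
\frac{\kappa Ae^{\kappa(w+w')/2}}{y-y'}=-\frac{\kappa}{2\sinh(\kappa(w-w')/2)} .
\]
As $\Gamma_\nu$ is unitary, we obtain
\[
\|\Pi(D_y)F\|^2=\langle\ell*g,g\rangle,\qquad
\ell(w)=\frac12\delta-\frac{i\kappa}{4\pi}\,\mathrm{pv}\frac1{\sinh(\kappa w/2)} .
\]
The classical integral
\[
\int_\R\frac{\sin(\tau w)}{\sinh(\kappa w/2)}\,dw=\frac{2\pi}\kappa\tanh\frac{\pi\tau}\kappa
\]
gives $\int e^{-i\tau w}\ell(w)\,dw=\frac12-\frac12\tanh(\beta\tau/2)=n_\beta(-\tau)$. Hence $\|\Pi(D_y)F\|^2=\langle n_\beta(-D_w)g,g\rangle$. Now use the second formula of (\ref{eq:W}).
\end{proof}

\subsection{Proof of Theorem \ref{th:key}}
\noindent\emph{The part from the horizon.} Write $f_{hor}=W\cR F$. We apply Lemma \ref{lem:cutoff} with $\mathcal G=\cK$, $K=D_y$, $K_T=H_0/\lambda$ and $I_T=J_T$. The space $C_0^\infty(\R\times\dot S^2;\Ein)$ is a core of $D_y$. For $F'$ in this core, $J_TF'$ is supported in $|x|\le C/\lambda$, which is away from the star when $T$ is large. By Lemma \ref{lem:normal},
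\[
\lambda^{-1}H_0J_TF'-J_TD_yF'=\lambda^{-1}(L-\eta)J_TF' .
\]
This is $O(\lambda^{-1})$, because $L-\eta$ differentiates only in the angles. Since $\Pi(H_0/\lambda)=\Pi(H_0)$, Lemma \ref{lem:cutoff} and Proposition \ref{prop:packet} give
\begin{equation}\label{eq:near}
\Pi(H_0)U(0,T)f_{hor}=J_T\Pi(D_y)VF+o(1).
\end{equation}

\medskip
\noindent\emph{The part from infinity.} Let $j(x)$ be smooth, with $0\le j\le1$, $j=0$ for $x\le0$ and $j=1$ for $x\ge1$. Put $J_T'=je^{-iTH}:\cH_\infty\to\cH_0$. Lemma \ref{lem:energy}$(ii)$ with $t=0$ and Corollary \ref{cor:scatt}$(i)$ give $U(0,T)f_\infty=J'_Tf_\infty+o(1)$.

By the same corollary, $H$ has no eigenvector in $\cH_\infty$, and for $f'\in D(H)\cap\cH_\infty$,
\[
H_0J_T'f'-J_T'Hf'=-ij'\,\Gamma^1e^{-iTH}f'\to0 .
\]
Lemma \ref{lem:cutoff} with $K=H|_{\cH_\infty}$, $K_T=H_0$ and $I_T=J'_T$ now gives
\begin{equation}\label{eq:far}
\Pi(H_0)U(0,T)f_\infty=J_T'\Pi(H)f_\infty+o(1).
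\end{equation}

\medskip
\noindent\emph{Conclusion.} The right side of (\ref{eq:near}) tends to $0$ in $L^2(\{x>1\})$, and that of (\ref{eq:far}) tends to $0$ in $L^2(\{x<1\})$. They are therefore asymptotically orthogonal. Both $J_T$ and $J'_T$ preserve norms in the limit. The isometry $V$ acts only on the angles, so it commutes with $\Pi(D_y)$. We obtain
\[
\lim_{T\to\infty}\|\Pi(H_0)U(0,T)f\|^2=\|\Pi(D_y)F\|^2+\|\Pi(H)f_\infty\|^2 .
\]
By Lemma \ref{lem:thermal} the first term equals $\langle n_\beta(H+\eta)f_{hor},f_{hor}\rangle$. This proves Theorem \ref{th:key}, and with it Theorem \ref{th:main}. \qed

\end{document}
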